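\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,cite}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\S}{\mathbb S}
\renewcommand{\H}{\mathbb H}
\newcommand{\bd}{\partial}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mus}{\mu_{\mathrm{sing}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Floating bodies and random polytopes\\ for degenerate weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The asymptotic formula for weighted floating bodies is extended to weights that are discontinuous, vanish or blow up at the boundary, or are concentrated on it. The exact range of exponents in which it holds for all convex bodies is determined. For larger boundary exponents, the answer depends on the singular part of the Gaussian curvature measure. The same results are proved for random polytopes. In particular, for $n\ge3$ the formula for the expected volume of the convex hull of random boundary points holds for every convex body in $\R^n$. Two limit theorems in Hilbert geometry are also freed from their smoothness assumptions.

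\bigskip\noindent
{\footnotesize 2020 AMS subject classification: Primary 52A38; Secondary 52A22, 52A27, 52A55, 53C60, 60D05.}
\end{abstract}
\bigskip

The floating body of a convex body $K\subset\R^n$ is what remains of $K$ when all caps of volume at most $\delta$ are removed. Sch\"utt and Werner \cite{SW90} proved, without any assumption on $\bd K$, that affine surface area governs the loss of volume as $\delta\to0$. Werner \cite{W02} measured the caps with a density $\phi$, and Besau, Ludwig and Werner \cite[Theorem~1.1]{BLW} also measured the loss with a measure $\Psi$ of density $\psi$. For continuous $\phi,\psi:K\to(0,\infty)$, they showed that the weighted floating body $K^\phi_\delta$ satisfies
\begin{equation}\label{eq:blw}
\lim_{\delta\to0}\frac{\Psi(K)-\Psi(K^\phi_\delta)}{\delta^{\frac2{n+1}}}
=\frac12\Big(\frac{n+1}{v_{n-1}}\Big)^{\frac2{n+1}}\int_{\bd K}H_{n-1}(K,x)^{\frac1{n+1}}\phi(x)^{-\frac2{n+1}}\psi(x)\,dx .
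\end{equation}
Here $H_{n-1}(K,x)$ is the generalized Gauss--Kronecker curvature and $v_k$ is the volume of the $k$-dimensional unit ball. The analog for random polytopes is due to B\"or\"oczky, Fodor and Hug \cite{BFH10}, who extended a theorem of Sch\"utt \cite{S94}. It also requires continuous positive weights, as does the recent analog for illumination bodies \cite{ABW}.

Many natural measures are not of this kind. For densities that behave like a power of the distance to the boundary, precise asymptotics of random polytopes are known for the ball \cite{A91,KTT}, and there are results on the order of magnitude for other bodies \cite{BGT,Br}. For measures on $\bd K$, the floating body is the surface body of Sch\"utt and Werner \cite{SW04}. Their limit theorem assumes an integrability condition on the radius $r_K(x)$ of the largest ball in $K$ that contains $x\in\bd K$. The expected volume of the convex hull of random boundary points was found by M\"uller \cite{M90} for the ball, by Reitzner \cite{R02} and Sch\"utt and Werner \cite{SW03} under curvature conditions, and by B\"or\"oczky, Fodor and Hug \cite{BFH13} when a ball rolls freely in $K$.

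Such restrictions have a common source. If the limit involves the $p$-th power of the curvature, then the method of \cite{SW90,BLW} uses $r_K^{-(n-1)p}$ as a dominating function. For general $K$, this gives a result only if $p<1/(n-1)$.

In this paper, $r_K$ is replaced by a comparison between Macbeath regions and the Gaussian curvature measure, which works for all $p$. For the densities $\dist(\cdot,\bd K)^a$ and $\dist(\cdot,\bd K)^b$, the outcome is that the analog of \eqref{eq:blw} holds for all convex bodies if and only if $b<n+2a$. We also find the exact integrability conditions under which the weights may degenerate along the boundary, and we determine the convex bodies for which the formula survives when $b\ge n+2a$.

The Euclidean results are stated in Section~\ref{sec:results}. Sections~\ref{sec:forms} and~\ref{sec:hilbert} treat the sphere, hyperbolic space and Hilbert geometries. The geometric estimate is established in Section~\ref{sec:macbeath}, and the last two sections contain the proofs of the results of Section~\ref{sec:results}.

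\section{Degenerate weights in $\R^n$}\label{sec:results}

Throughout, $n\ge2$ and $K\subset\R^n$ is a compact convex set with the origin in its interior. We write $d_K(y)=\dist(y,\bd K)$ and $\kappa(x)=H_{n-1}(K,x)$, and $n_K(x)$ is the outer unit normal. Integrals over $\bd K$ are taken with respect to $(n-1)$-dimensional Hausdorff measure. For $x\in\bd K$ and $t\in[0,1]$, put $x_t=(1-t)x$.

A \emph{weight} is a Borel function $f:K\to[0,\infty)$ such that $f(x_t)\to f(x)$ as $t\to0^+$ for almost all $x\in\bd K$. Non-negative continuous functions are weights, and so are non-negative Borel functions that are constant along rays. Let $f_*(x)$ and $f^*(x)$ be the essential infimum and supremum of $t\mapsto f(x_t)$ on $(0,1)$.

Given weights $f,g$ and exponents $a\ge-1$ and $b>-1$, define
\[
\Phi(E)=\begin{cases}(a+1)\int_{E\cap K}d_K^{\,a}f\,dy,&a>-1,\\[3pt] \int_{E\cap\bd K}f\,dx,&a=-1,\end{cases}
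\qquad
\Psi(E)=(b+1)\int_{E\cap K}d_K^{\,b}\,g\,dy .
\]
No further exponents are possible, since $d_K^{\,a}$ is not integrable for $a\le-1$. Set
\begin{gather*}
\gamma=n+1+2a,\qquad p=\frac{b+1}{\gamma},\qquad
\omega=\frac{(2\pi)^{\frac{n-1}2}\,\Gamma(a+2)}{\Gamma\big(a+\frac{n+3}2\big)},\\
\Omega=\int_{\bd K}\kappa(x)^p f(x)^{-2p}g(x)\,dx .
\end{gather*}
Thus $p<1$ means $b<n+2a$.

\subsection{Weighted floating bodies}

For a hyperplane $H$, let $H^\pm$ be the two closed half-spaces that it bounds. The floating body of $\Phi$ is
\[
K^\Phi_\delta=\bigcap\big\{H^-:\Phi(H^+)\le\delta\big\}.
\]

\begin{theorem}\label{thm:main}
Let $q,r\in(0,\infty]$ and suppose that
\begin{equation}\label{eq:range}
p<1\qquad\text{and}\qquad \frac{2p}q+\frac1r\le1-p .
\end{equation}
If $f^*\in L^1(\bd K)$, $1/f_*\in L^q(\bd K)$ and $g^*\in L^r(\bd K)$, then $\Omega<\infty$ and
\begin{equation}\label{eq:main}
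\lim_{\delta\to0}\frac{\Psi(K)-\Psi(K^\Phi_\delta)}{\delta^{2p}}=\omega^{-2p}\,\Omega .
\end{equation}
If \eqref{eq:range} is violated, then on every polytope $K$ there are weights with these integrability properties for which \eqref{eq:main} fails.
\end{theorem}

Formula \eqref{eq:blw} is the case $a=b=0$, $q=r=\infty$ with continuous weights. For $a=b=0$, condition \eqref{eq:range} reads $2/q+(n+1)/r\le n$. If $a=b$, then $p<1/2$, so all powers of the distance are admitted. The choice $a=-1$, $b=0$ gives the formula for surface bodies for every convex body in dimension $n\ge3$.

For $p\ge1$ we need the Gaussian curvature measure $\mu$ of $K$. It assigns to a Borel set $E\subset\bd K$ the $(n-1)$-dimensional measure of the set of outer unit normals at points of $E$. Its Lebesgue decomposition is $\mu=\kappa\,dx+\mus$ (see \cite{Hug} and \cite[Chapter~4]{Sch}).

\begin{theorem}\label{thm:super}
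Let $p\ge1$ and let the weights $f,g$ be bounded between positive constants.
\begin{itemize}
\item[(i)] If $\mus=0$, then \eqref{eq:main} holds, where both sides may be infinite.
\item[(ii)] If $\mus\ne0$ and $p>1$, then the limit in \eqref{eq:main} is infinite.
\item[(iii)] If $p=1$, then all accumulation points of the quotient in \eqref{eq:main} lie between
\[
\omega^{-2}\Omega+c_1\,\mus(\bd K)\qquad\text{and}\qquad \omega^{-2}\Omega+c_2\,\mus(\bd K),
\]
where $c_1,c_2>0$ depend only on $K$, $a$ and the bounds on $f$ and $g$.
\end{itemize}
\end{theorem}

In general, the two bounds in (iii) cannot be replaced by a limit. We prove this in every dimension, although only for $a=0$.

\begin{theorem}\label{thm:typical}
Let $a=0$, $b=n$ and $f=g=1$. For all convex bodies outside a set of first Baire category, the limit in \eqref{eq:main} does not exist.
\end{theorem}

\subsection{Random polytopes}

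Suppose that $\Phi$ is a probability measure, and let $K^\Phi_m$ be the convex hull of $m$ independent points with distribution $\Phi$. The constant in the limit is given by a model on the paraboloid
\[
\Pi=\big\{(v,s)\in\R^{n-1}\times\R: s\ge\|v\|^2/2\big\}.
\]
For $a>-1$, let $\Lambda$ be the measure on $\Pi$ with density $(a+1)(s-\|v\|^2/2)^a$. For $a=-1$, let it be the image of Lebesgue measure under $v\mapsto(v,\|v\|^2/2)$. Let $\eta$ be a Poisson process with intensity measure $\Lambda$ and put
\[
\beta_{n,a,b}=(b+1)\int_0^\infty s^b\;\P\big((0,s)\notin\Int\conv\eta\big)\,ds .
\]

\begin{theorem}\label{thm:random}
The constant $\beta_{n,a,b}$ is positive and finite. Theorems~\ref{thm:main} and~\ref{thm:super} remain true if $\omega^{-2p}$ is replaced by $\beta_{n,a,b}$ and \eqref{eq:main} by
\begin{equation}\label{eq:random}
\lim_{m\to\infty}m^{2p}\;\E\big(\Psi(K)-\Psi(K^\Phi_m)\big)=\beta_{n,a,b}\,\Omega .
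\end{equation}
\end{theorem}

The case $a=b=0$ contains \cite[Theorem~3.1]{BFH10}. Now take $a=-1$, $b=0$, $g=1$ and extend a density on $\bd K$ to be constant along rays. The constant is identified by the known result for the ball \cite{M90,SW03}, and we obtain the following.

\begin{corollary}\label{cor:boundary}
Let $K$ be any convex body in $\R^n$, $n\ge3$, and let $f$ be a probability density on $\bd K$ with $\int_{\bd K}f^{-2/(n-2)}\,dx<\infty$. The convex hull $K_m$ of $m$ independent points with density $f$ satisfies
\[
\lim_{m\to\infty}m^{\frac2{n-1}}\,\E\vol_n(K\setminus K_m)
=\frac{(n-1)\,\Gamma\big(n+1+\frac2{n-1}\big)}{2\,(n+1)!\;v_{n-1}^{2/(n-1)}}
\int_{\bd K}\kappa^{\frac1{n-1}}f^{-\frac2{n-1}}\,dx .
\]
If $n=2$ and $f$ is bounded between positive constants, then this holds if and only if $\mus=0$.
\end{corollary}

For $a>-1$, Efron's identity says that the expected number of vertices of $K^\Phi_m$ is $m\,\E\,\Phi(K\setminus K^\Phi_{m-1})$. Hence Theorem~\ref{thm:random} with $\Psi=\Phi$ yields another consequence.

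\begin{corollary}
Let $a>-1$ and let the weight $f$ be bounded between positive constants. For every convex body $K$, the expected number of vertices of $K^\Phi_m$, divided by $m^{(n-1)/\gamma}$, converges to
\[
\beta_{n,a,a}\int_{\bd K}\kappa^{\frac{a+1}\gamma}f^{\frac{n-1}\gamma}\,dx .
\]
\end{corollary}

\section{Spherical and hyperbolic space}\label{sec:forms}

As in \cite{BLW}, Euclidean results can be transferred by gnomonic projection. Discontinuous weights cannot be avoided here, because the quotient of intrinsic and Euclidean distance to the boundary need not extend continuously to a non-smooth boundary.

\begin{theorem}
Let $K$ be a convex body in $\H^n$ or in an open hemisphere of $\S^n$. Let $p<1$ and let $f,g:K\to(0,\infty)$ be continuous. Then \eqref{eq:main} and, if $\Phi(K)=1$, also \eqref{eq:random} hold when all notions are understood intrinsically.
\end{theorem}

\begin{proof}
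Identify $K$ with its gnomonic image, centered at an interior point. Let $\epsilon=1$ for $\S^n$ and $\epsilon=-1$ for $\H^n$, and put
\[
J(y)=(1+\epsilon\|y\|^2)^{-\frac{n+1}2},\qquad
\varrho(x)=(1+\epsilon\|x\|^2)^{-\frac12}\big(1+\epsilon(x\cdot n_K(x))^2\big)^{-\frac12}.
\]
The intrinsic volume element, boundary element and curvature are $J\,dy$, $(J/\varrho)\,dx$ and $\kappa\varrho^{n+1}J^{-2}$, respectively (see \cite{BW}).

The quotient of intrinsic and Euclidean distance to $\bd K$ is bounded between positive constants. If $\bd K$ is differentiable at $x$, then both distances from $x_t$ are asymptotic to the distances to the tangent hyperplane, and so the quotient tends to $\varrho(x)$. Therefore $\Phi$ and $\Psi$ are Euclidean measures as in Section~\ref{sec:results}, whose weights are bounded between positive constants and have boundary values $f\varrho^aJ$ and $g\varrho^bJ$. Since $b+1-2ap=(n+1)p$, we have
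\[
\kappa^p\,(f\varrho^aJ)^{-2p}\,g\varrho^bJ=(\kappa\varrho^{n+1}J^{-2})^p f^{-2p}g\;J/\varrho .
\]
It remains to apply Theorems~\ref{thm:main} and~\ref{thm:random} with $q=r=\infty$.
\end{proof}

\section{Hilbert geometries}\label{sec:hilbert}

Let $C\subset\R^n$ be a convex body with the origin in its interior. Its Hilbert metric comes from the Finsler norm $\|v\|_y=\frac12(1/t^++1/t^-)$, where $t^\pm>0$ and $y\pm t^\pm v\in\bd C$. Let $\vol_C$ be the Busemann or the Holmes--Thompson volume, $\sigma_C$ its density, and $B(R)$ the metric ball of radius $R$ about the origin. The floating area of a convex body $K\subset\Int C$ was defined in \cite{BLW} as
\[
\Omega_C(K)=\int_{\bd K}H_{n-1}(K,x)^{\frac1{n+1}}\sigma_C(x)^{\frac{n-1}{n+1}}\,dx .
\]
For $x\in\bd C$, write $\kappa(x)=H_{n-1}(C,x)$ and $\ell(x)=x\cdot n_C(x)$, and define $j(x)>0$ by $-j(x)x\in\bd C$.

\begin{theorem}\label{thm:hilbert}
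For every such $C$,
\begin{align}
\lim_{t\to0^+}(2t)^{\frac{n-1}2}\,\Omega_C\big((1-t)C\big)&=\int_{\bd C}\kappa^{\frac12}\,\ell^{-\frac{n-1}2}\,dx,\label{eq:h1}\\
\lim_{R\to\infty}\frac{\vol_C(B(R))}{\sinh^{n-1}R}&=\frac1{n-1}\int_{\bd C}\kappa^{\frac12}\,\ell^{-\frac{n-1}2}\Big(\frac{2j}{1+j}\Big)^{\frac{n-1}2}dx .\label{eq:h2}
\end{align}
\end{theorem}

The two integrals are the centro-affine and the centro-projective area of $C$. For $C^{1,1}$ boundaries, \eqref{eq:h1} was proved in \cite{BLW}. Berck, Bernig and Vernicos \cite{BBV} proved \eqref{eq:h2} for $C^{1,1}$ boundaries and for $n=2$, and they gave a further sufficient integrability condition.

\begin{proof}
Put $F_t(x)=t^{\frac{n+1}2}\sigma_C(x_t)$. By \cite[Proposition~2.8]{BBV}, which needs no assumption on $C$ and applies to both volumes,
\[
F_t\to F:=\kappa^{\frac12}(2\ell)^{-\frac{n+1}2}\quad\text{almost everywhere on $\bd C$ as }t\to0 .
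\]
We use the notation of Section~\ref{sec:macbeath} with $K=C$. The unit ball of $\|\cdot\|_y$ lies between $M(y)$ and $2M(y)$. Hence $\sigma_C\asymp1/V$ and $F_t(x)\asymp k(x_t)^{1/2}$. By Corollary~\ref{cor:weak}, the functions $F_t$, $0<t\le1$, are bounded in $L^{3/2}(\bd C)$. So $F_t\to F$ in $L^1(\bd C)$. Now
\[
t^{\frac{n-1}2}\,\Omega_C\big((1-t)C\big)=(1-t)^{n\frac{n-1}{n+1}}\int_{\bd C}\kappa^{\frac1{n+1}}F_t^{\frac{n-1}{n+1}}\,dx ,
\]
and \eqref{eq:h1} follows from H\"older's inequality, since $\kappa\in L^1(\bd C)$.

The point $x_t$ lies in $B(R)$ if and only if $t\ge t_R(x):=(1+j(x))/(1+j(x)e^{2R})$. Thus
\[
\vol_C(B(R))=\int_{\bd C}\ell(x)\int_{t_R(x)}^1 t^{-\frac{n+1}2}F_t(x)(1-t)^{n-1}\,dt\,dx .
\]
Since $t_R\asymp e^{-2R}$ and $\|F_t-F\|_{L^1}\to0$, replacing $F_t$ by $F$ changes this by $o(e^{(n-1)R})$. After the replacement, the inner integral is $\frac2{n-1}F\,t_R^{-(n-1)/2}(1+o(1))$ uniformly in $x$. This gives \eqref{eq:h2}.
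\end{proof}

\section{Macbeath regions and curvature}\label{sec:macbeath}

Coverings by Macbeath regions go back to \cite{ELR,BL}; a recent version for log-concave measures is in \cite{Pa}. The reciprocity in Lemma~\ref{lem:mac}(c) is a variant of the relation between Macbeath regions and caps of the polar body used by Arya, Arya, da Fonseca and Mount \cite{AAFM}. We give all proofs.

We write $|E|$ for the volume of $E\subset\R^n$, and for its $(n-1)$-dimensional measure if $E$ lies in $\bd K$ or $\S^{n-1}$. The constants implied by $\lesssim$ and $\asymp$ may depend on $K$, the exponents and the weights, but not on points or running parameters.

Define $\rho:K\to[0,1]$ by $\rho(x_t)=t$. This function is concave, and $\rho\asymp d_K$. In the coordinates $y=x_t$,
\begin{equation}\label{eq:polar}
dy=(1-t)^{n-1}\ell(x)\,dt\,dx,\qquad \ell(x)=x\cdot n_K(x)\asymp1 .
\end{equation}
For $y\in\Int K$, put
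\[
M(y)=(K-y)\cap(y-K),\qquad V(y)=|M(y)|,\qquad k(y)=\frac{\rho(y)^{n+1}}{V(y)^2}.
\]
The Macbeath region $M(y)$ is origin-symmetric and contains a ball of radius $d_K(y)$. The function $k$ will play the role of an averaged curvature.

If $z=y+v/2$ with $v\in M(y)$, then $z=\frac12y+\frac12(y+v)$ and $y=\frac23z+\frac13(y-v)$. By convexity of $K$ and concavity of $\rho$, it follows that for $z\in y+\frac12M(y)$,
\begin{equation}\label{eq:near}
\tfrac12M(y)\subset M(z)\subset\tfrac32M(y),\qquad \tfrac12\rho(y)\le\rho(z)\le\tfrac32\rho(y).
\end{equation}

Let $\lambda=2n+1$. The \emph{core} of a convex body $P$ with centroid $z_0$ is $P'=z_0+\frac12(P-z_0)$. Since $z_0-P\subset n(P-z_0)$, we have
\begin{equation}\label{eq:core}
z+\lambda^{-1}(z-P)\subset P\qquad\text{for }z\in P'.
\end{equation}
For $L\ge1$, let $M_L(y)=K\cap(y+LM(y))$, and let $S_L(y)$ be the set of $x\in\bd K$ such that $[0,x]$ meets $M_L(y)$. For $u\in\S^{n-1}$, the cap $K(y,u)=\{z\in K:z\cdot u\ge y\cdot u\}$ has height $w(y,u)=h_K(u)-y\cdot u$, where $h_K$ is the support function. Finally, put
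\[
N(y)=\big\{u\in\S^{n-1}:K(y,u)\subset M_\lambda(y)\big\}.
\]
The relation $u\in N(y)$ is closed in $\Int K\times\S^{n-1}$.

\begin{lemma}\label{lem:mac}
Let $y\in\Int K$ and $t=\rho(y)$.
\begin{itemize}
\item[(a)] For fixed $L\ge1$, we have $\rho\le(1+L)t$ on $M_L(y)$ and $|S_L(y)|\lesssim V(y)/t$.
\item[(b)] If $u\in N(y)$, then $w(y,u)\asymp t$.
\item[(c)] $|N(y)|\asymp t^n/V(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $z\in M_L(y)$, then $y$ is a convex combination of $z$ and $y-(z-y)/L\in K$, with coefficient $1/(1+L)$ at $z$. Concavity gives $\rho(z)\le(1+L)t$. Hence, for $x\in S_L(y)$ and $0\le s\le t$, the point $x_s$ has distance $\lesssim t$ from $M_L(y)$. So it lies in $y+L'M(y)$ for a constant $L'$. By \eqref{eq:polar}, $t\,|S_L(y)|\lesssim V(y)$.

(b) Clearly $w(y,u)\ge d_K(y)\gtrsim t$. Choose $x\in\bd K$ with $x\cdot u=h_K(u)$ and let $s=\min\{1,w(y,u)/h_K(u)\}$. Then $x_s\in K(y,u)$, and (a) gives $w(y,u)\lesssim s\le(1+\lambda)t$.

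(c) Let $P=(K-y)^*$ be the polar body. Then $P\subset M(y)^*=\conv(P\cup-P)\subset P-P$. The Rogers--Shephard inequality and John's theorem (see \cite{Sch}) yield $|P|\asymp|M(y)^*|\asymp1/V(y)$. The radial function of $P$ is $1/w(y,\cdot)$, so (b) gives $|N(y)|\,t^{-n}\lesssim|P|$.

Conversely, let $\xi\in P'\setminus\{0\}$ and let $z\in K-y$ satisfy $z\cdot\xi\ge0$. By \eqref{eq:core}, for all $\zeta\in P$,
\[
1\ge z\cdot\big(\xi+\lambda^{-1}(\xi-\zeta)\big)\ge-\lambda^{-1}z\cdot\zeta .
\]
Thus $-z/\lambda\in K-y$, and so $z\in\lambda M(y)$. This shows that $\xi/\|\xi\|\in N(y)$. Since $P$ lies in the centered ball of radius $1/d_K(y)$, we get $2^{-n}|P|=|P'|\lesssim|N(y)|\,t^{-n}$.
\end{proof}

The next lemma is a Vitali covering argument, with disjointness imposed on the normals.

\begin{lemma}\label{lem:cover}
There is $L=L(K)$ such that every $Y\subset\Int K$ contains an at most countable set of points $y_i$ with pairwise disjoint sets $N(y_i)$ and $Y\subset\bigcup_iM_L(y_i)$.
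\end{lemma}

\begin{proof}
For $j=0,1,\dots$ in turn, choose a maximal family of points in $Y\cap\{2^{-j-1}<\rho\le2^{-j}\}$ whose sets $N(y)$ are disjoint from each other and from those chosen before. Each $N(y)$ has positive measure, so at most countably many points are chosen.

For $y\in Y$, there are $y_i$ with $\rho(y)\le2\rho(y_i)$ and $u\in N(y)\cap N(y_i)$. By Lemma~\ref{lem:mac}(b), $w(y,u)\le c\,w(y_i,u)$ with a constant $c\ge1$. Choose $x\in K$ with $x\cdot u=h_K(u)$. Both $x$ and $y'=x+(y-x)/c$ lie in $K(y_i,u)\subset M_\lambda(y_i)$. Hence $y=x+c(y'-x)\in M_{(2c+1)\lambda}(y_i)$.
\end{proof}

We can now prove the basic estimate. For $s\ge0$, put
\[
\vartheta(s)=\int_{\{\kappa>s\}}\kappa\,dx+\mus(\bd K).
\]

\begin{proposition}\label{prop:key}
For $\nu>0$ there is $c=c(K,\nu)$ such that, for all $\eps>0$ and $s\ge0$,
\[
\int_Y\rho^{\nu-1}\,dy\le c\,\eps\,\vartheta(s),\qquad\text{where }
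Y=\big\{y\in\Int K: cs\eps\le\rho(y)^\nu\le\eps\,k(y)\big\}.
\]
\end{proposition}

\begin{proof}
Almost every $u\in\S^{n-1}$ is an outer normal at exactly one point $x(u)\in\bd K$ (see \cite[Section~2.2]{Sch}), and $\mu$ is the image of spherical Lebesgue measure under $u\mapsto x(u)$. Let $Z\subset\bd K$ be a Borel null set that carries $\mus$. Let $\Sigma$ be the set of $u$ with $x(u)\in Z\cup\{\kappa>s\}$, so that $|\Sigma|=\vartheta(s)$.

Let $y\in Y$ and $t=\rho(y)$. If $u\in N(y)$, then $x(u)\in S_\lambda(y)$. Since $k(y)\ge cs$, Lemma~\ref{lem:mac}(a) gives
\[
|N(y)\setminus\Sigma|\le s\,|S_\lambda(y)|\lesssim\frac{sV(y)}t=\frac s{k(y)}\,\frac{t^n}{V(y)}\le\frac1c\,\frac{t^n}{V(y)} .
\]
For large $c$, Lemma~\ref{lem:mac}(c) therefore implies
\[
|N(y)\cap\Sigma|\gtrsim\frac{t^n}{V(y)}=\frac{k(y)V(y)}t\ge\frac{t^{\nu-1}V(y)}\eps .
\]
Take the points $y_i$ of Lemma~\ref{lem:cover}. By \eqref{eq:polar} and Lemma~\ref{lem:mac}(a),
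\[
\int_Y\rho^{\nu-1}\,dy\lesssim\sum_i|S_L(y_i)|\,\rho(y_i)^\nu\lesssim\sum_i\rho(y_i)^{\nu-1}V(y_i)\lesssim\eps\sum_i|N(y_i)\cap\Sigma|\le\eps\,\vartheta(s).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:weak}
For $0<t\le1$ and $s>0$, we have $|\{x\in\bd K:k(x_t)>s\}|\lesssim1/s$.
\end{corollary}

\begin{proof}
As $k$ is bounded on $\frac12K$, we may assume $t\le1/2$. Then $x_{t'}\in x_t+\frac12M(x_t)$ for $t/2\le t'\le t$, and $k(x_{t'})\asymp k(x_t)$ by \eqref{eq:near}. If $k(x_t)>s$, all these points satisfy $\rho\le\eps k$ with $\eps\asymp t/s$. By Proposition~\ref{prop:key} with $\nu=1$ and lower threshold $0$, they fill a volume $\lesssim t/s$. Now use \eqref{eq:polar}.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:super} and \ref{thm:random}}\label{sec:proof}

In this section we assume that $f^*\in L^1(\bd K)$ and that $f_*>0$ and $g^*<\infty$ almost everywhere. We extend $f_*$ to $K\setminus\{0\}$ so that it is constant along rays.

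\subsection{Depth}

The half-space depth of $y\in K$ is $D(y)=\inf\{\Phi(H^+):y\in H^+\}$. The sets $\{D\ge\delta\}$ are convex. Moreover $D_0:=D(0)>0$, since a half-space containing the origin contains half of all rays from it.

\begin{lemma}\label{lem:depth}
Let $y\in\Int K$ and $t=\rho(y)$. If $0\notin H^+$, then
\begin{equation}\label{eq:depth}
\Phi(H^+)\gtrsim t^a\int_{H^+\cap(y+\frac12M(y))}f_*\,dz .
\end{equation}
If $f$ is bounded, then $\Phi(M_\lambda(y))\lesssim t^aV(y)$.
\end{lemma}

\begin{proof}
Let $S\subset\bd K$ be the radial projection of the domain of integration. By \eqref{eq:near}, we have $t/2\le\rho\le3t/2$ on this domain, so the integral is $\lesssim t\int_Sf_*\,dx$. As $0\notin H^+$, the segment $[x,x_{t/2}]$ lies in $H^+$ for each $x\in S$. Hence $\Phi(H^+)\gtrsim t^{a+1}\int_Sf_*\,dx$. This also holds for $a=-1$, because $f\ge f_*$ almost everywhere on $\bd K$. If $f$ is bounded, then Lemma~\ref{lem:mac}(a) gives $\Phi(M_\lambda(y))\lesssim t^{a+1}|S_\lambda(y)|\lesssim t^aV(y)$.
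\end{proof}

We treat floating bodies and random polytopes together. In the first case, let $\pi_\delta$ be the indicator function of $K\setminus K_\delta^\Phi$ and $c_0=\omega^{-2p}$. In the second case, let $\delta=1/m$ with $m\ge4n$, $\pi_\delta(y)=\P(y\notin K^\Phi_m)$ and $c_0=\beta_{n,a,b}$. In both cases,
\begin{equation}\label{eq:miss}
\tfrac12\,\mathbf 1[D(y)<\delta/2]\le\pi_\delta(y)\le4^n e^{-D(y)/(3\delta)} .
\end{equation}
For floating bodies this is clear, since $\pi_\delta=1$ where $D<\delta$ and $\pi_\delta=0$ where $D>\delta$. For random polytopes, the lower bound follows from $(1-\frac1{2m})^m\ge\frac12$.

For the upper bound we recall an argument of Hayakawa, Lyons and Oberhauser \cite{HLO}. Let $P_m=\P(y\notin K_m^\Phi)$. If $y\notin K^\Phi_m$, the point $z\in K^\Phi_m$ nearest to $y$ is a convex combination of at most $n$ sample points. By symmetry, with probability at least $(1-n/m)P_m$ we have $y\notin K^\Phi_m$ and $z$ is also the nearest point of $K^\Phi_{m-1}$. On this event, the last sample point avoids the half-space $\{y':(y'-y)\cdot(z-y)\le0\}$, which contains $y$ and is determined by the other points. Thus $(1-n/m)P_m\le(1-D(y))P_{m-1}$, and iteration gives
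\[
P_m\le\binom mn\binom{\lceil m/2\rceil}n^{-1}(1-D(y))^{\lfloor m/2\rfloor}\le4^ne^{-mD(y)/3}.
\]

By \eqref{eq:polar}, the quantity under the limit in \eqref{eq:main} or \eqref{eq:random} equals $\int_{\bd K}G_\delta\,dx$, where
\[
G_\delta(x)=(b+1)\,\delta^{-2p}\,\ell(x)\int_0^1\pi_\delta(x_t)\,d_K(x_t)^b\,g(x_t)\,(1-t)^{n-1}\,dt .
\]
For $\delta\le D_0$, let $\tau_\delta(x)=\inf\{t:D(x_t)\ge\delta\}$. Then $D(x_t)<\delta$ for $t<\tau_\delta(x)$, and $D(x_t)\ge\delta$ for $t>\tau_\delta(x)$. For $\delta>D_0$, let $\tau_\delta=1$. Put
\[
Q_\delta=\tau_\delta^{\,\gamma}/\delta^2 .
\]
We split the integral in $G_\delta$ according to the least $j\ge0$ with $D(x_t)<2^j\delta$. From \eqref{eq:miss} and $b+1=\gamma p$ we obtain, for $\delta\le D_0$,
\begin{equation}\label{eq:G}
g_*\,Q_{\delta/2}^{\,p}\lesssim G_\delta\lesssim g^*\sum_{j\ge0}2^{-j-1}Q_{2^j\delta}^{\,p}.
\end{equation}

\subsection{The pointwise limit}

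The rescaling to a paraboloid in the next proof is a familiar device; see \cite{CSY} for random polytopes in the ball.

\begin{lemma}\label{lem:point}
The constant $c_0$ is positive and finite, and $G_\delta\to c_0\,\kappa^pf^{-2p}g$ almost everywhere on $\bd K$ as $\delta\to0$.
\end{lemma}

\begin{proof}
For $x'\in\bd K$, let $e_j(x')$ be the essential supremum of $|f(x'_t)-f(x')|$ over $0<t<1/j$. These functions are integrable and tend to $0$ almost everywhere. Almost every $x\in\bd K$ has the following properties: $\bd K$ is twice differentiable at $x$ in the sense of Aleksandrov; $x$ is a Lebesgue point of $f|_{\bd K}$, of $f_*$ and of all $e_j$; and
\[
e_j(x)\to0,\qquad f(x)\ge f_*(x)>0,\qquad g^*(x)<\infty,\qquad g(x_t)\to g(x).
\]
Fix such a point and write $u=n_K(x)$ and $\ell=\ell(x)$. Near $x$, the body $K$ consists of the points $x+v-su$ with $v\perp u$ and $s\ge\varphi(v)$. Here $\varphi$ is convex, $\varphi(v)=\frac12Av\cdot v+o(\|v\|^2)$ and $\det A=\kappa(x)$.

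\emph{Step 1: a lower bound for the depth.} Let $\eps>0$ and $A_\eps=A+\eps I$. For small $t$, the symmetric cylinder
\[
Z_t=\big\{v+su: v\perp u,\ A_\eps v\cdot v\le t\ell/2,\ |s|\le t\ell/2\big\}
\]
lies in $M(x_t)$, because the tangential component of $x_t-x$ is $O(t)$. Its volume is $\asymp t^{(n+1)/2}(\det A_\eps)^{-1/2}$. The points of $x_t+\frac12Z_t$ have the form $x'_s$ with $\|x'-x\|=O(\sqrt t)$ and $s\le 2t$. Hence the integral of $|f_*-f_*(x)|$ over this set is $o(t^{(n+1)/2})$. Every half-space containing $x_t$ contains half of this set, and it has measure at least $D_0$ if it contains the origin. So \eqref{eq:depth} gives
\[
\liminf_{t\to0}D(x_t)\,t^{-\gamma/2}\gtrsim f_*(x)\,(\det A_\eps)^{-1/2}.
\]
Since the sets $\{D\ge\delta\}$ are convex and $D_0>0$, it follows that
\begin{equation}\label{eq:dom}
D(x_t)\ge c(x)\,t^{\gamma/2}\quad\text{for }0<t\le1,\qquad\text{with }c(x)>0 .
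\end{equation}
If $\kappa(x)=0$, letting $\eps\to0$ shows that $D(x_t)\,t^{-\gamma/2}\to\infty$. Substitute $t=\delta^{2/\gamma}s$ in $G_\delta(x)$. Then \eqref{eq:miss}, \eqref{eq:dom} and dominated convergence give $G_\delta(x)\to0$.

\emph{Step 2: rescaling.} From now on let $\kappa(x)>0$. Define $h$, an affine map $T_h$ and a measure $\Phi_h$ by
\[
f(x)\,\kappa(x)^{-\frac12}h^{\frac\gamma2}=\delta,\qquad
T_h(v,s)=x+\sqrt h\,A^{-\frac12}v-hsu,\qquad
\Phi_h(E)=\frac{\Phi(T_hE)}\delta .
\]
On bounded sets, $T_h^{-1}K$ is the epigraph of $\varphi_h(v)=\varphi(\sqrt hA^{-1/2}v)/h$, and $\varphi_h\to\|v\|^2/2$ locally uniformly. The Lipschitz constant of $\varphi$ on a small ball about $0$ tends to $0$ with the radius. Therefore
\[
d_K(T_h(v,s))=h\,(s-\varphi_h(v))\,(1+o(1)),
\]
and the area element of $\bd K$ over $u^\perp$ is $1+o(1)$, both uniformly on bounded sets. If $f$ is replaced by the constant $f(x)$, this shows that $\Phi_h\to\Lambda$ vaguely.

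The replacement is harmless. For bounded $E$, the points of $K\cap T_hE$ have the form $x'_t$ with $\|x'-x\|\le L\sqrt h$ and $t\le Lh$, where $L$ does not depend on $h$. For fixed $j$ and small $h$, the total variation on $E$ of the error is thus bounded by a constant times
\[
h^{-\frac{n-1}2}\int_{\{x'\in\bd K:\,\|x'-x\|\le L\sqrt h\}}\big(e_j(x')+|f(x')-f(x)|\big)\,dx' .
\]
The upper limit of this as $h\to0$ is at most a constant times $e_j(x)$, which tends to $0$ as $j\to\infty$. So $\Phi_h\to\Lambda$ vaguely.

Call $\{(v,s):s\le\xi\cdot v+s_0\}$ and its interior \emph{lower half-spaces}. Such a half-space meets $\Pi$ in a bounded set. By convexity, it also meets $T_h^{-1}K$ in a set that stays bounded as $h\to0$. For $s_0>0$, its $\Lambda$-measure is
\begin{equation}\label{eq:cap}
\int_{\R^{n-1}}\Big(s_0+\xi\cdot v-\frac{\|v\|^2}2\Big)_+^{a+1}dv=\omega\Big(s_0+\frac{\|\xi\|^2}2\Big)^{\gamma/2}.
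\end{equation}
Every other open half-space contains all $(v,s)\in\Pi$ for which $\|v\|$ is large and $v$ lies in a suitable open cone. Hence it has infinite $\Lambda$-measure. By considering countably many cones, we also see that almost surely $\eta$ meets all these other half-spaces.

\emph{Step 3: the limit of $\pi_\delta$.} Fix $s>0$ and let $t=hs/\ell$. Then $z_h=T_h^{-1}x_t\to(0,s)$ and $d_K(x_t)/h\to s$.

Consider floating bodies first. The lower half-spaces with $\xi=0$ and $s_0=s+\eps$ show that $\limsup D(x_t)/\delta\le\omega s^{\gamma/2}$. Conversely, every sequence of half-spaces with $z_h$ on the boundary has a subsequence converging to a half-space with $(0,s)$ on the boundary. By \eqref{eq:cap}, the interior of the limit has $\Lambda$-measure at least $\omega s^{\gamma/2}$. Vague convergence now yields $D(x_t)/\delta\to\omega s^{\gamma/2}$. So for almost all $s$,
\[
\pi_\delta(x_t)\to\pi(s):=\mathbf 1\big[\omega s^{\gamma/2}<1\big].
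\]

For random polytopes, let $\pi(s)=\P((0,s)\notin\Int\conv\eta)$. The image of the sample under $T_h^{-1}$ has intensity measure $\Phi_h$. It therefore converges in distribution to $\eta$ (see \cite[Proposition~3.21]{Res}), and by Skorokhod's theorem we may assume vague convergence almost surely.

If $(0,s)\in\Int\conv\eta$, then finitely many points of $\eta$ suffice for this, and so $z_h$ eventually lies in the convex hull of the rescaled sample. If $(0,s+\eps)\notin\Int\conv\eta$, then $\eta$ misses an open half-space with $(0,s+\eps)$ on its boundary. Almost surely this is a lower half-space. So $\eta$ misses a closed lower half-space with $(0,s)$ in its interior. This half-space meets $T_h^{-1}K$ within a fixed compact set, so the rescaled sample eventually misses it as well. Hence $\pi$ is non-increasing and
\[
\pi(s+\eps)\le\liminf\pi_\delta(x_t)\le\limsup\pi_\delta(x_t)\le\pi(s).
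\]
Again $\pi_\delta(x_t)\to\pi(s)$ for almost all $s$.

Finally, substitute $t=hs/\ell$ in $G_\delta(x)$ and note that $h^{b+1}=\delta^{2p}\kappa(x)^pf(x)^{-2p}$. By \eqref{eq:miss} and \eqref{eq:dom}, dominated convergence applies, and
\[
G_\delta(x)\to\kappa(x)^pf(x)^{-2p}g(x)\,(b+1)\int_0^\infty s^b\pi(s)\,ds=c_0\,\kappa(x)^pf(x)^{-2p}g(x).
\]
The same domination, for a ball with constant weights, shows that $c_0<\infty$. In the random case $\pi(s)\ge\exp(-\omega s^{\gamma/2})$, so $c_0>0$.
\end{proof}

\subsection{Integral estimates}

\begin{lemma}\label{lem:upper}
{\rm(a)} If $1/f_*\in L^\infty(\bd K)$, then there is $c>0$ such that
\[
\int_{\{Q_\delta>cs\}}Q_\delta\,dx\le c\,\vartheta(s)\qquad\text{for all $s\ge1$ and $\delta>0$}.
\]
In particular, the functions $Q_\delta$ are bounded in $L^1(\bd K)$.

{\rm(b)} If $1/f_*\in L^q(\bd K)$ with $q<\infty$ and $\theta=q/(q+2)$, then the functions $Q_\delta^{\,\theta}$, $\delta>0$, are uniformly integrable.
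\end{lemma}

\begin{proof}
For $\delta>D_0$ we have $Q_\delta\le D_0^{-2}$, so assume $\delta\le D_0$. Let
\[
Y_s=\big\{y\in\Int K:D(y)<\delta,\ \rho(y)^\gamma\ge s\delta^2\big\}.
\]
If $Q_\delta(x)>4^\gamma s$, then $x_t\in Y_s$ for $\tau_\delta(x)/4\le t\le\tau_\delta(x)/2$. Hence, for fixed $\theta>0$,
\begin{equation}\label{eq:solid}
\int_{\{Q_\delta>4^\gamma s\}}Q_\delta^{\,\theta}\,dx\lesssim\delta^{-2\theta}\int_{Y_s}\rho^{\gamma\theta-1}\,dy .
\end{equation}
Each $y\in Y_s$ lies in a half-space of $\Phi$-measure less than $\delta$. This half-space misses the origin and contains at least half of $y+\frac12M(y)$. Suppose that, for some $\xi>0$,
\begin{equation}\label{eq:good}
f_*\ge1/\xi\quad\text{on at least three quarters of }y+\tfrac12M(y).
\end{equation}
Then \eqref{eq:depth} gives $\rho(y)^aV(y)\lesssim\xi\delta$, that is,
\begin{equation}\label{eq:wet}
\rho(y)^\gamma\lesssim\xi^2\delta^2\,k(y).
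\end{equation}

In case (a), \eqref{eq:good} holds with a constant $\xi$. The claim follows from \eqref{eq:solid} with $\theta=1$ and Proposition~\ref{prop:key} with $\nu=\gamma$ and $\eps\asymp\delta^2$.

In case (b), let $\zeta>0$ and take $\xi=\xi(y)=\zeta\,(\rho(y)^\gamma/\delta^2)^{1/(q+2)}$. If $y$ satisfies \eqref{eq:good}, then \eqref{eq:wet} becomes $\rho(y)^{\gamma\theta}\lesssim\zeta^2\delta^{2\theta}k(y)$. By Proposition~\ref{prop:key} with $\nu=\gamma\theta$ and lower threshold $0$, these points contribute $\lesssim\zeta^2$ to the right side of \eqref{eq:solid}.

The remaining points $y\in Y_s$ satisfy
\[
1\lesssim\frac1{V(y)}\int_{y+\frac12M(y)}\mathbf 1\big[1/f_*(z)>\xi(y)\big]\,dz .
\]
Here $y\in z+M(z)$, $V(y)\asymp V(z)$ and $\rho(y)\asymp\rho(z)$ by \eqref{eq:near}. By Fubini's theorem, their contribution is $\lesssim\delta^{-2\theta}\int\rho(z)^{\gamma\theta-1}dz$, where the integral is over all $z$ with
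\[
s\lesssim\rho(z)^\gamma/\delta^2\lesssim(\zeta f_*(z))^{-(q+2)}.
\]
Integrating along rays, we obtain altogether
\[
\int_{\{Q_\delta>4^\gamma s\}}Q_\delta^{\,\theta}\,dx\lesssim\zeta^2+\zeta^{-q}\int_{\{(\zeta f_*)^{-(q+2)}\gtrsim s\}}f_*^{-q}\,dx .
\]
The right side does not depend on $\delta$. Let first $s\to\infty$ and then $\zeta\to0$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $f$ is bounded and $U\subset\bd K$ is relatively open, then
\[
\liminf_{\delta\to0}\int_UQ_\delta\,dx\gtrsim\mu(U).
\]
\end{lemma}

\begin{proof}
Let $u$ be an outer normal at exactly one point $x(u)$, and let $x(u)\in U$. The $\Phi$-measure of the caps with normal $u$ depends continuously on their height and tends to $0$ with it. So for small $\delta$ there is such a cap $P$ with $\Phi(P)=\delta/2$. As $\delta\to0$, it shrinks to $x(u)$, and hence it eventually lies in the cone over $U$.

Let $y$ belong to the core $P'$. By \eqref{eq:core}, $K(y,u)\subset P\subset M_\lambda(y)$. Thus $u\in N(y)$ and $D(y)<\delta$, and Lemma~\ref{lem:depth} gives $\rho(y)^aV(y)\ge c\delta$ with a constant $c>0$. Moreover, $V(y)\le2|K(y,u)|\le2^{n+1}|P'|$. It follows that $\int_{P'}\rho^a\,dy\gtrsim\delta$ and that $P'$ lies in
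\[
Y=\big\{y=x_t: x\in U,\ 0<t\le\tau_\delta(x),\ t^aV(y)\ge c\delta\big\}.
\]
Fatou's lemma, applied to the integral over $u$, and Fubini's theorem yield
\[
\mu(U)\lesssim\liminf_{\delta\to0}\frac1\delta\int_Y|N(y)|\,\rho(y)^a\,dy .
\]
On $Y$ we have $|N(y)|\lesssim\rho(y)^{n+a}/\delta$ by Lemma~\ref{lem:mac}(c). It remains to note that $\delta^{-2}\int_Y\rho^{\gamma-1}dy\lesssim\int_UQ_\delta\,dx$.
\end{proof}

\subsection{Conclusion}

Each of the following two proofs also establishes the corresponding part of Theorem~\ref{thm:random}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta=q/(q+2)$, with $\theta=1$ if $q=\infty$. By \eqref{eq:range}, $p/\theta+1/r\le1$. For Borel sets $E\subset\bd K$, H\"older's inequality gives
\[
\int_Eg^*Q_\delta^{\,p}\,dx\le\|g^*\|_{L^r(E)}\Big(\int_EQ_\delta^{\,\theta}\,dx\Big)^{p/\theta}|E|^{1-\frac p\theta-\frac1r}.
\]
By Lemma~\ref{lem:upper}, all three factors are bounded, and one of them tends to $0$ uniformly in $\delta$ as $|E|\to0$. This is the first factor if $r<\infty$, the second if $q<\infty$, and the third if $q=r=\infty$. By \eqref{eq:G}, the functions $G_\delta$ are uniformly integrable. Lemma~\ref{lem:point} and Vitali's convergence theorem show that $\int_{\bd K}G_\delta\,dx\to c_0\Omega<\infty$.

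Now let \eqref{eq:range} be violated and let $K$ be a polytope with a vertex $x^0$. Then $\Omega=0$. Choose $\alpha,\alpha'\ge0$ with
\[
2p\alpha+\alpha'\ge(n-1)(1-p),
\]
where $\alpha=0$ or $\alpha<(n-1)/q$, and $\alpha'=0$ or $\alpha'<(n-1)/r$. Put $f(x_t)=\|x-x^0\|^\alpha$ and $g(x_t)=\|x-x^0\|^{-\alpha'}$ for $x\ne x^0$ and $t<1$, and normalize $f$ in the random case. These weights have the required integrability.

Fix a direction in the interior of the normal cone at $x^0$. The cap of height $h$ in this direction has $\Phi$-measure $\lesssim h^{n+a+\alpha}$ and $\Psi$-measure $\gtrsim h^{n+b-\alpha'}$. Choose $h\asymp\delta^{1/(n+a+\alpha)}$ so that its $\Phi$-measure is less than $\delta/2$. By \eqref{eq:miss},
\[
\int_{\bd K}G_\delta\,dx\gtrsim h^{n+b-\alpha'-2p(n+a+\alpha)}=h^{(n-1)(1-p)-2p\alpha-\alpha'},
\]
and this does not tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
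(i) If $\Omega=\infty$, use Lemma~\ref{lem:point} and Fatou's lemma. Otherwise $\kappa\in L^p(\bd K)$, and we claim that the functions $Q_\delta^{\,p}$ are uniformly integrable. For $p=1$ this is Lemma~\ref{lem:upper}(a), since $\vartheta(s)\to0$. For $p>1$, multiply that inequality by $s^{p-2}$ and integrate over $s\ge s_0\ge1$. This gives
\[
\int_{\{Q_\delta>2cs_0\}}Q_\delta^{\,p}\,dx\lesssim\int_{\{\kappa>s_0\}}\kappa^p\,dx ,
\]
which proves the claim. We conclude by \eqref{eq:G}, Lemma~\ref{lem:point} and Vitali's theorem.

(ii) and (iii). There are relatively open sets $U\subset\bd K$ of arbitrarily small measure that carry $\mus$. By \eqref{eq:G}, H\"older's inequality and Lemma~\ref{lem:lower},
\[
\liminf_{\delta\to0}\int_UG_\delta\,dx\gtrsim|U|^{1-p}\,\mus(\bd K)^p .
\]
Apply Fatou's lemma on $\bd K\setminus U$ and let $|U|\to0$. This proves (ii) and the lower bound in (iii).

For $p=1$, Lemma~\ref{lem:upper}(a), \eqref{eq:G} and the convexity of the positive part give a constant $c_2$ with
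\[
\int_{\bd K}(G_\delta-c_2s)_+\,dx\le c_2\,\vartheta(s)\qquad\text{for }s\ge1 .
\]
Applying bounded convergence to $\min\{G_\delta,c_2s\}$, we get $\limsup\int_{\bd K}G_\delta\,dx\le c_0\Omega+c_2\vartheta(s)$. Now let $s\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:typical}}

Here $\Phi$ is volume on $K$ and $\Psi$ has density $(n+1)d_K^{\,n}$, so the choice of origin is irrelevant. The quotient in \eqref{eq:main} lies between
\[
E^<_\delta(K)=\delta^{-2}\,\Psi(\{D<\delta\})\qquad\text{and}\qquad E^\le_\delta(K)=\delta^{-2}\,\Psi(\{D\le\delta\}).
\]
The depth and the density of $\Psi$ depend continuously on $K$ in the Hausdorff metric. So $E^<_\delta$ is lower semicontinuous and $E^\le_\delta$ is upper semicontinuous. We compare two dense classes of bodies.

If $\bd K$ is of class $C^2$, then $\mus=0$ and $\Omega=nv_n$. As $\{D\le\delta\}$ is disjoint from $K^\Phi_{\delta'}$ for $\delta'>\delta$, Theorem~\ref{thm:super} shows that
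\[
\lim_{\delta\to0}E^\le_\delta(K)=A_0:=\omega^{-2}nv_n=\frac{(n+1)^2\,n\,v_n}{2^{n+1}v_{n-1}^2}.
\]

Next let $K$ be a simple polytope. At a vertex with unit facet normals $u_1,\dots,u_n$, put $\Delta=|\det(u_1,\dots,u_n)|$ and use the distances $z_1,\dots,z_n$ to these facets as coordinates. Near the vertex, $d_K=\min_iz_i$ and $dy=dz/\Delta$. The point $z$ lies in the cap $\{z':\sum_iz'_i/z_i\le n\}$, whose volume is at most $n^nz_1\cdots z_n/(n!\,\Delta)$. Hence $D<\delta$ where $z_1\cdots z_n<\sigma:=n!\,\Delta\,\delta/n^n$. The substitution $z_i=z_1e^{s_i}$, $i\ge2$, on the set where $z_1$ is the smallest coordinate gives
\[
\int_{\{z_i>0,\ z_1\cdots z_n<\sigma\}}\big(\min_iz_i\big)^n\,dz=\frac{\sigma^2}2\int_{(0,\infty)^{n-1}}e^{-s_2-\dots-s_n}\,ds=\frac{\sigma^2}2 .
\]
By scaling, a fixed neighborhood of the vertex carries a fraction $1-o(1)$ of this integral as $\sigma\to0$. Summing over the vertices, we find
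\[
\liminf_{\delta\to0}E_\delta^<(K)\ge\frac{n+1}2\Big(\frac{n!}{n^n}\Big)^2\sum\Delta .
\]

Suppose that all normal cones at vertices have angular diameter at most $\eps<\pi/2$. Then the simplices $\conv\{0,u_1,\dots,u_n\}$, of volume $\Delta/n!$, cover the ball of radius $\cos\eps$. So the lower limit is at least $A_1\cos^n\eps$, where
\[
A_1=\frac{n+1}2\Big(\frac{n!}{n^n}\Big)^2n!\,v_n .
\]
For every $\eps>0$ these polytopes are dense, because simple polytopes close to a smooth body have small normal cones.

The quotient
\[
q_n=\frac{A_1}{A_0}=\frac{2^n(n-1)!\,v_{n-1}^2}{n+1}\Big(\frac{n!}{n^n}\Big)^2
\]
satisfies $q_2=4/3$ and $q_3=16\pi^2/81$. Since $v_{n+1}=2\pi v_{n-1}/(n+1)$ and $(1+1/n)^n\le e$, we also have
\[
\frac{q_{n+2}}{q_n}\ge\frac{16\pi^2}{e^4}\,\frac n{n+3}>1 .
\]
Thus $A_0<A_1$ for all $n\ge2$. Fix $A_0<B_0<B_1<A_1$. For each $j\in\mathbb N$, the sets
\[
\{K:E^\le_\delta(K)<B_0\text{ for some }\delta<1/j\},\qquad\{K:E^<_\delta(K)>B_1\text{ for some }\delta<1/j\}
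\]
are open and dense in the Baire space of convex bodies with non-empty interior. For $K$ in their intersection over all $j$, the quotient in \eqref{eq:main} has lower limit at most $B_0$ and upper limit at least $B_1$. \qed

\begin{thebibliography}{99}\small

\bibitem{A91} F.~Affentranger, \emph{The convex hull of random points with spherically symmetric distributions}, Rend. Sem. Mat. Univ. Politec. Torino 49 (1991), 359--383.

\bibitem{AAFM} R.~Arya, S.~Arya, G.~D.~da Fonseca and D.~M.~Mount, \emph{Optimal bound on the combinatorial complexity of approximating polytopes}, ACM Trans. Algorithms 18 (2022).

\bibitem{ABW} R.~Assouline, F.~Besau and E.~M.~Werner, \emph{Illumination bodies in projective geometries}, arXiv:2605.25122.

\bibitem{BL} I.~B\'ar\'any and D.~G.~Larman, \emph{Convex bodies, economic cap coverings, random polytopes}, Mathematika 35 (1988), 274--291.

\bibitem{BBV} G.~Berck, A.~Bernig and C.~Vernicos, \emph{Volume entropy of Hilbert geometries}, Pacific J. Math. 245 (2010), 201--225.

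\bibitem{BGT} F.~Besau, A.~Gusakova and C.~Th\"ale, \emph{Random polytopes in convex bodies: bridging the gap between extremal containers}, arXiv:2411.19163.

\bibitem{BLW} F.~Besau, M.~Ludwig and E.~M.~Werner, \emph{Weighted floating bodies and polytopal approximation}, Trans. Amer. Math. Soc. 370 (2018), 7129--7148.

\bibitem{BW} F.~Besau and E.~M.~Werner, \emph{The floating body in real space forms}, J. Differential Geom. 110 (2018), 187--220.

\bibitem{BFH10} K.~J.~B\"or\"oczky, F.~Fodor and D.~Hug, \emph{The mean width of random polytopes circumscribed around a convex body}, J. Lond. Math. Soc. 81 (2010), 499--523.

\bibitem{BFH13} K.~J.~B\"or\"oczky, F.~Fodor and D.~Hug, \emph{Intrinsic volumes of random polytopes with vertices on the boundary of a convex body}, Trans. Amer. Math. Soc. 365 (2013), 785--809.

\bibitem{Br} V.-E.~Brunel, \emph{Uniform deviation and moment inequalities for random polytopes with general densities in arbitrary convex bodies}, arXiv:1704.01620.

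\bibitem{CSY} P.~Calka, T.~Schreiber and J.~E.~Yukich, \emph{Brownian limits, local limits and variance asymptotics for convex hulls in the ball}, Ann. Probab. 41 (2013), 50--108.

\bibitem{ELR} G.~Ewald, D.~G.~Larman and C.~A.~Rogers, \emph{The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space}, Mathematika 17 (1970), 1--20.

\bibitem{HLO} S.~Hayakawa, T.~Lyons and H.~Oberhauser, \emph{Estimating the probability that a given vector is in the convex hull of a random sample}, Probab. Theory Related Fields 185 (2023), 705--746.

\bibitem{Hug} D.~Hug, \emph{Absolute continuity for curvature measures of convex sets I}, Math. Nachr. 195 (1998), 139--158.

\bibitem{KTT} Z.~Kabluchko, D.~Temesvari and C.~Th\"ale, \emph{Expected intrinsic volumes and facet numbers of random beta-polytopes}, Math. Nachr. 292 (2019), 79--105.

\bibitem{M90} J.~S.~M\"uller, \emph{Approximation of a ball by random polytopes}, J. Approx. Theory 63 (1990), 198--209.

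\bibitem{Pa} M.~Pafis, \emph{Economic cap coverings for log-concave measures}, arXiv:2611.29013.

\bibitem{R02} M.~Reitzner, \emph{Random points on the boundary of smooth convex bodies}, Trans. Amer. Math. Soc. 354 (2002), 2243--2278.

\bibitem{Res} S.~I.~Resnick, \emph{Extreme Values, Regular Variation, and Point Processes}, Springer, 1987.

\bibitem{Sch} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{S94} C.~Sch\"utt, \emph{Random polytopes and affine surface area}, Math. Nachr. 170 (1994), 227--249.

\bibitem{SW90} C.~Sch\"utt and E.~Werner, \emph{The convex floating body}, Math. Scand. 66 (1990), 275--290.

\bibitem{SW03} C.~Sch\"utt and E.~Werner, \emph{Polytopes with vertices chosen randomly from the boundary of a convex body}, Lecture Notes in Math. 1807, Springer, 2003, 241--422.

\bibitem{SW04} C.~Sch\"utt and E.~Werner, \emph{Surface bodies and $p$-affine surface area}, Adv. Math. 187 (2004), 98--145.

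\bibitem{W02} E.~Werner, \emph{The $p$-affine surface area and geometric interpretations}, Rend. Circ. Mat. Palermo (2) Suppl. 70 (2002), 367--382.

\end{thebibliography}

\end{document}
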